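\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathbf{K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\lta}{<_{\K}}
\newcommand{\Ii}{\mathbb{I}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\concat}{{}^{\frown}}
\newcommand{\emp}{\langle\rangle}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}[defin]{Lemma}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{fact}[defin]{Fact}
\newtheorem{remark}[defin]{Remark}
\newtheorem{question}[defin]{Question}
\newtheorem{prob}[defin]{Problem}
\newtheorem{hypothesis}[defin]{Hypothesis}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{main-logic}}
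\newtheorem*{corA}{Corollary \ref{interval}}

\title{On Categoricity and Existence of Models without Amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an abstract elementary class $\K$ and a cardinal $\lambda>\LS(\K)$ of countable cofinality, we prove in ZFC that categoricity in $\lambda$ and $\lambda^+$ implies the existence of a model in $\lambda^{++}$. This answers Grossberg's question on existence at every such cardinal. No amalgamation, stability, tameness, definability or cardinal arithmetic is assumed. The proof also applies to successor cardinals $\lambda$ at suitable failures of the singular cardinals hypothesis.

Moreover, for sentences of $\Ll_{\lambda^+,\omega}$ we answer the question at every infinite $\lambda$ below the bounding number. Under Martin's Axiom this covers all infinite cardinals below the continuum.
\end{abstract}

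\maketitle
\tableofcontents

\section{Introduction}

An abstract elementary class (AEC) need not have arbitrarily large models, so its classification theory has to produce larger models before it can classify them. Shelah showed that a $\mathrm{PC}_{\aleph_0}$ AEC which is categorical in $\aleph_0$ and $\aleph_1$ has a model in $\aleph_2$ \cite[\S 3]{sh88}. Grossberg asked whether this is a general phenomenon \cite[Problem (5), p.~34]{sh576}.

\begin{prob}\label{problem}
Suppose that an AEC $\K$ is categorical in $\lambda$ and $\lambda^+$, where $\lambda\ge\LS(\K)$. Does it follow that $\K_{\lambda^{++}}\neq\emptyset$?
\end{prob}

The problem has content only below the Hanf number $\beth_{(2^{\LS(\K)})^+}$. In particular, it is not affected by the recent proof of the eventual categoricity conjecture \cite{oai}.

The partial answers closest to this paper are of three kinds. The first is Shelah's original argument, which rests on the undefinability of well-order. That tool is also available at a strong limit $\lambda>\LS(\K)$ of countable cofinality, so that special case of our results should be regarded as his. The second uses the weak diamond: in \cite{sh576}, categoricity in three successive cardinals yields a model in the fourth, under instances of the weak GCH. The third assumes structure in $\lambda$. Mazari-Armida and Yang \cite{may} treat $\lambda<2^{\aleph_0}$ using amalgamation, stability and locality of types. Mazari-Armida, Vasey and Yang \cite[3.6]{mvy} build a model in $\lambda^{++}$ from amalgamation, no maximal models, stability and continuity of splitting in $\lambda$.

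We give a positive answer, with no further assumption on the class, at every $\lambda>\LS(\K)$ of countable cofinality and at some other cardinals satisfying $\lambda<\lambda^{\aleph_0}$.

\begin{thmA}
Let $\K$ be an AEC and let $\lambda>\LS(\K)$. Assume one of the following.
\begin{enumerate}
\item $\cf(\lambda)=\aleph_0$.
\item There is $\kappa\ge\LS(\K)$ such that $\kappa^{\aleph_0}\le\lambda<\lambda^{\aleph_0}$ and $\lambda<\kappa^{+\omega_1}$.
\end{enumerate}
If $\K$ is categorical in $\lambda$ and $\lambda^+$, then $\K$ has a model in $\lambda^{++}$.
\end{thmA}

For example, an AEC with $\LS(\K)<\aleph_\omega$ which is categorical in $\aleph_\omega$ and $\aleph_{\omega+1}$ has a model in $\aleph_{\omega+2}$, whatever the size of the continuum. If $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}>\aleph_{\omega+n}$, then case (2) applies to $\lambda=\aleph_{\omega+n}$.

It follows that categoricity in an interval of fixed length gives a larger model in ZFC. This is a counterpart of the main theorem of \cite{sh576}, with a longer interval and without the weak diamond.

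\begin{corA}
Let $\K$ be an AEC and let $\mu\ge\LS(\K)$. If $\K$ is categorical in every cardinal of $[\mu,\mu^{+\omega+1}]$, then $\K$ has a model in $\mu^{+\omega+2}$.
\end{corA}

One more cardinal is all that ZFC can give here (Remark \ref{sharp}). For infinitary sentences the method reaches further. Recall that the bounding number $\bb$ satisfies $\aleph_1\le\bb\le 2^{\aleph_0}$, and that Martin's Axiom implies $\bb=2^{\aleph_0}$.

\begin{thmB}
Let $\lambda$ be infinite and let $\psi$ be a sentence of $\Ll_{\lambda^+,\omega}$ in a vocabulary of size at most $\lambda$. Assume one of the following.
\begin{enumerate}
\item $\lambda<\bb$.
\item $\cf(\lambda)=\aleph_0$.
\item There is an infinite $\kappa$ such that $\kappa^{\aleph_0}\le\lambda<\lambda^{\aleph_0}$ and $\lambda<\kappa^{+\omega_1}$.
\end{enumerate}
If $\psi$ is categorical in $\lambda$ and $\lambda^+$, then $\psi$ has a model in $\lambda^{++}$.
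\end{thmB}

Thus Martin's Axiom gives a positive answer for $\Ll_{\omega_1,\omega}$ at every infinite $\lambda<2^{\aleph_0}$. At these cardinals $2^\lambda=2^{\lambda^+}$ whenever $\lambda^+<2^{\aleph_0}$, so the weak diamond is unavailable.

Both theorems reduce to finding a \emph{cut pair}, that is, a model of size $\lambda$ which is the intersection of a strictly decreasing sequence of models of size $\lambda$. This notion and the reduction are due to Shelah \cite[\S 3]{sh88}. Our contribution is a construction of cut pairs from categoricity in $\lambda$, which replaces the undefinability of well-order.

The idea is as follows. For each regular $\rho\le\lambda$, the model of size $\lambda$ is the union of a chain of length $\rho$ of proper copies of itself. So we can pass to a proper submodel $\omega$ times, each time choosing how far up a chain to go. The difficulty is to make the intersection a model of size $\lambda$. We assemble it from a directed system of $\lambda$ small pieces, and rebuild a piece whenever it falls out of the current submodel. An eventually dominating function gives a sequence of choices along which each piece is rebuilt only finitely often.

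We do not settle Problem \ref{problem} at all cardinals. The construction requires $\lambda<\lambda^{\aleph_0}$ (Remark \ref{limit}), and for general AECs it requires $\lambda>\LS(\K)$.

Section 2 collects the background and the set theory that we use. Section 3 derives a model in $\lambda^{++}$ from a cut pair. Section 4 constructs cut pairs, proves the theorems above and applies them to the stability results of \cite{mvy}.

\section{Preliminaries}

\subsection{Basic notions}
See \cite[\S 4]{baldwin} for the axioms of an AEC. The universe of a model $M$ is $|M|$ and its cardinality is $\|M\|$. We write $M\lta N$ when $M\lea N$ and $M\ne N$. The class of models of size $\lambda$ is $\K_\lambda$, and $\Ii(\K,\lambda)$ is their number up to isomorphism. \emph{Categorical in $\lambda$} means $\Ii(\K,\lambda)=1$.

\begin{hypothesis}
Throughout, $\K$ is an AEC and $\lambda\ge\LS(\K)$.
\end{hypothesis}

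The next fact is a standard consequence of coherence and the chain axioms.

\begin{fact}[{\cite[\S 1]{sh88}}]\label{directed}
Let $N\in\K$ and let $\mathcal Y$ be a nonempty family of $\lea$-submodels of $N$ which is directed under inclusion. Then $\bigcup\mathcal Y\lea N$.
\end{fact}

\subsection{Infinitary logic}
Let $\psi$ be a sentence of $\Ll_{\lambda^+,\omega}$ in a vocabulary of size at most $\lambda$. Choose a fragment $\mathcal L$ of size at most $\lambda$ which contains $\psi$ and whose formulas have finitely many free variables. The models of $\psi$, ordered by $\mathcal L$-elementary substructure, form an AEC with L\"owenheim-Skolem-Tarski number at most $\lambda$. We call an AEC of this form \emph{$\Ll_{\lambda^+,\omega}$-elementary}. The only special property of these classes that we need is the Tarski-Vaught test.

\begin{fact}\label{tv}
Let $\K$ be $\Ll_{\lambda^+,\omega}$-elementary with fragment $\mathcal L$, let $N\in\K$ and let $\emptyset\ne A\subseteq|N|$. Suppose that whenever $\varphi(x,\bar y)\in\mathcal L$, $\bar c$ is from $A$ and $N\models\exists x\,\varphi(x,\bar c)$, there is $b\in A$ with $N\models\varphi(b,\bar c)$. Then $A$ is the universe of some $M\lea N$.
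\end{fact}

\subsection{Bounding sequences}
For ordinal-valued functions on $\omega$, write $f\le^* g$ if $f(n)\le g(n)$ for all but finitely many $n$. The \emph{bounding number} $\bb$ is the least size of a subset of ${}^\omega\omega$ with no $\le^*$-upper bound in ${}^\omega\omega$.

\begin{defin}
A sequence $\langle\rho_n:n<\omega\rangle$ of infinite regular cardinals $\le\lambda$ is \emph{$\lambda$-bounding} if:
\begin{enumerate}
\item it is either strictly increasing or constantly $\aleph_0$;
\item every subset of $\prod_{n<\omega}\rho_n$ of size at most $\lambda$ has a $\le^*$-upper bound in $\prod_{n<\omega}\rho_n$.
\end{enumerate}
It is \emph{above $\kappa$} if $\rho_0>\kappa$.
\end{defin}

We use the following results of Shelah's pcf theory only for Theorem \ref{main}(2) and Theorem \ref{main-logic}(3). For a set $B$ of regular cardinals, $\pcf(B)$ is the set of cofinalities of the ultraproducts $\prod B/D$.

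\begin{fact}[{\cite{shg}; see \cite[\S\S 3--5]{am}}]\label{pcf}
Let $\kappa$ be infinite, let $\mu$ be a limit cardinal with $\kappa<\mu<\kappa^{+\omega_1}$, and let $R$ be the countable set of regular cardinals in $(\kappa,\mu)$.
\begin{enumerate}
\item $\max\pcf(R)=\cf([\mu]^\kappa,\subseteq)$.
\item $J=\{B\subseteq R:\pcf(B)\subseteq\lambda^+\}$ is a possibly improper ideal. Every subset of $\prod R$ of size at most $\lambda$ has an upper bound in $\prod R$ modulo $J$.
\item There are sets $B_\theta\subseteq R$ for $\theta\in\pcf(R)$ such that $\max\pcf(B_\theta)=\theta$, and every $B\subseteq R$ is covered by finitely many $B_\theta$ with $\theta\in\pcf(B)$.
\end{enumerate}
\end{fact}

\begin{lem}\label{sequences}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item If $\lambda<\bb$, then the sequence with constant value $\aleph_0$ is $\lambda$-bounding.
\item If $\lambda>\kappa$ and $\cf(\lambda)=\aleph_0$, then there is a $\lambda$-bounding sequence above $\kappa$.
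\item If $\kappa^{\aleph_0}\le\lambda<\lambda^{\aleph_0}$ and $\lambda<\kappa^{+\omega_1}$, then there is a $\lambda$-bounding sequence above $\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is the definition of $\bb$.

(2) Take cardinals $\kappa\le\lambda_0<\lambda_1<\cdots$ with supremum $\lambda$, and let $\rho_n=\lambda_n^+$. Given $\{f_\alpha:\alpha<\lambda\}\subseteq\prod_n\rho_n$, put $g(n)=\sup_{\alpha<\lambda_n}f_\alpha(n)$. Then $g(n)<\rho_n$ for all $n$, and $f_\alpha\le^* g$ for all $\alpha$.

(3) Hausdorff's formula gives $(\nu^{+m})^{\aleph_0}=\nu^{\aleph_0}\cdot\nu^{+m}$ for infinite $\nu$ and $m<\omega$. Hence $\lambda$ is not of the form $\kappa^{+m}$. So $\lambda=\mu^{+m}$ for some limit cardinal $\mu>\kappa$ and some $m<\omega$, and the same formula gives $\mu^{\aleph_0}>\lambda$. Since
\[
\mu^{\aleph_0}\le\cf([\mu]^\kappa,\subseteq)\cdot\kappa^{\aleph_0},
\]
we get $\cf([\mu]^\kappa,\subseteq)>\lambda$.

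Let $R$, $J$ and $B_\theta$ be as in Fact \ref{pcf}. Then $R\notin J$, and $J$ contains the finite subsets of $R$. The members of $\pcf(R)$ which are at most $\lambda$ lie in $(\kappa,\lambda]$, so they can be listed as $\langle\theta_k:k<\omega\rangle$. Each $B_{\theta_k}$ is in $J$. Therefore we can choose distinct cardinals
\[
\rho_n\in R\setminus(B_{\theta_0}\cup\dots\cup B_{\theta_n})\qquad(n<\omega).
\]
By Fact \ref{pcf}(3), every member of $J$ contains only finitely many $\rho_n$. Pass to a strictly increasing subsequence. Given at most $\lambda$ members of $\prod_n\rho_n$, extend them by zero to members of $\prod R$ and bound them modulo $J$ by Fact \ref{pcf}(2). The restriction of this bound to $\{\rho_n:n<\omega\}$ is a $\le^*$-upper bound.
\end{proof}

\section{Existence in $\lambda^{++}$ from a cut pair}

The notions and arguments of this section are Shelah's \cite[\S 3]{sh88}. We give the proofs in full to show that they use no definability assumption on $\K$.

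\begin{defin}\
\begin{enumerate}
\item $(M,N,a)$ is a \emph{triple} if $M\lea N$ are in $\K_\lambda$ and $a\in|N|\setminus|M|$. It is \emph{maximal} if there is no triple $(M',N',a)$ with $M\lta M'$ and $N\lea N'$.
\item $(M,N)$ is a \emph{cut pair in $\lambda$} if $M\in\K_\lambda$ and there is a sequence $\langle N_n:n<\omega\rangle$ in $\K_\lambda$ such that $N_0=N$, $M\lea N_{n+1}\lta N_n$ for all $n$, and $|M|=\bigcap_{n<\omega}|N_n|$.
\end{enumerate}
\end{defin}

\begin{lem}\label{coding}
Assume $\K$ is categorical in $\lambda$. If there are both a cut pair in $\lambda$ and a maximal triple, then $\Ii(\K,\lambda^+)=2^{\lambda^+}$.
\end{lem}

\begin{proof}
For each $S\subseteq\lambda^+$ we build an increasing continuous chain $\langle M^S_i:i<\lambda^+\rangle$ in $\K_\lambda$ such that:
\begin{enumerate}
\item if $i\in S$, then $(M^S_i,M^S_{i+1})$ is a cut pair;
\item if $i\notin S$, then $(M^S_i,M^S_{i+1},a^S_i)$ is a maximal triple for some $a^S_i$.
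\end{enumerate}

\fbox{Construction} By categoricity, every member of $\K_\lambda$ is the first coordinate of a cut pair and of a maximal triple. This gives the successor step. At limits take unions.

\fbox{Enough} The chain is strictly increasing, so its union $M^S$ is in $\K_{\lambda^+}$. For $M\in\K_\lambda$ with $M\lea N$, say that $M$ is \emph{isolated in $N$} if some $a\in|N|\setminus|M|$ belongs to every $M'\in\K_\lambda$ with $M\lta M'\lea N$. We check that $M^S_i$ is isolated in $M^S$ exactly when $i\notin S$.

If $i\in S$, then $M^S_i$ is an intersection of such models $M'$ by (1), so it is not isolated. Now let $i\notin S$, and let $M'\in\K_\lambda$ satisfy $M^S_i\lta M'\lea M^S$. Choose $j>i$ with $|M'|\subseteq|M^S_j|$. By coherence $M'\lea M^S_j$. If $a^S_i\notin|M'|$, then the triple $(M',M^S_j,a^S_i)$ contradicts (2). So $a^S_i$ witnesses isolation.

An isomorphism from $M^S$ onto $M^{S'}$ maps $M^S_i$ onto $M^{S'}_i$ for a club of $i<\lambda^+$, and it preserves isolation. Hence $S$ and $S'$ agree on a club. Partition $\lambda^+$ into $\lambda^+$ stationary sets and let $S$ range over their unions. This gives $2^{\lambda^+}$ pairwise non-isomorphic models.
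\end{proof}

\begin{lem}\label{existence}
Assume $\K$ is categorical in $\lambda$ and has a cut pair in $\lambda$.
\begin{enumerate}
\item If $\Ii(\K,\lambda^+)<2^{\lambda^+}$, then for every triple $(M,N,a)$ there are $M^*\lea N^*$ in $\K_{\lambda^+}$ with $M\lea M^*$, $N\lea N^*$ and $a\notin|M^*|$.
\item If $\K$ is categorical in $\lambda^+$, then $\K$ has a model in $\lambda^{++}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{coding}, no triple is maximal. So we can build triples $(M_i,N_i,a)$ for $i<\lambda^+$, starting with $(M,N,a)$, such that both coordinates are increasing and continuous and $M_i\lta M_{i+1}$. At a limit stage the unions form a triple by the chain axioms. Let $M^*=\bigcup_{i<\lambda^+}M_i$ and $N^*=\bigcup_{i<\lambda^+}N_i$.

(2) A cut pair provides a triple, so by (1) there are $M^*\lta N^*$ in $\K_{\lambda^+}$. By categoricity, every member of $\K_{\lambda^+}$ has a proper extension in $\K_{\lambda^+}$. Hence there is a strictly increasing continuous chain of length $\lambda^{++}$ in $\K_{\lambda^+}$, and its union is in $\K_{\lambda^{++}}$.
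\end{proof}

\section{Getting a cut pair in $\lambda$}

\subsection{A finite injury lemma}
This subsection is purely combinatorial. Fix a $\lambda$-bounding sequence $\langle\rho_n:n<\omega\rangle$, and let
\[
T=\bigcup_{n<\omega}\prod_{m<n}\rho_m .
\]
We write $\ell(t)$ for the length of $t\in T$. We first need a form of bounding in which the value to be exceeded at step $n$ may depend on the earlier choices.

\begin{lem}\label{branch}
Let $\mathcal F$ be a family of at most $\lambda$ functions $f$ on $T$, each satisfying $f(t)<\rho_{\ell(t)}$ for all $t\in T$. There is $g\in\prod_n\rho_n$ such that for every $f\in\mathcal F$, we have $f(g\rest n)\le g(n)$ for all but finitely many $n$.
\end{lem}

\begin{proof}
Suppose the sequence is strictly increasing. There are fewer than $\rho_n$ nodes of length $n$, so $f'(n)=\sup\{f(t):\ell(t)=n\}$ is below $\rho_n$. Let $g$ be a $\le^*$-upper bound of $\{f':f\in\mathcal F\}$.

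Suppose the sequence is constantly $\aleph_0$. Then $T$ is countable, so there is $G:T\to\omega$ such that each $f\in\mathcal F$ satisfies $f(t)\le G(t)$ for all but finitely many $t$. Define $g$ recursively by $g(n)=G(g\rest n)$.
\end{proof}

\begin{lem}\label{injury}
Let $\sigma\le\rho_0$ be an infinite cardinal. Suppose that for every $t\in T$ we have a set $A_t$ of size $\lambda$ and functions $F_{t,\alpha}:[A_t]^{<\sigma}\to[A_t]^{<\sigma}$ for $\alpha<\lambda$. Assume that for every $t\in T$ the sequence $\langle A_{t\concat i}:i<\rho_{\ell(t)}\rangle$ is $\subseteq$-increasing with union $A_t$.

Then there are $g\in\prod_n\rho_n$ and a family $\mathcal X\subseteq[A_{\emp}]^{<\sigma}$, directed under inclusion, such that:
\begin{enumerate}
\item $\bigcup\mathcal X=\bigcap_{n<\omega}A_{g\rest n}$;
\item $\bigcup\mathcal X$ has size $\lambda$;
\item for all $X\in\mathcal X$ and $\alpha<\lambda$, there are $n<\omega$ and $X'\in\mathcal X$ with $F_{g\rest n,\alpha}(X)\subseteq X'$.
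\end{enumerate}
\end{lem}

\begin{proof}
For each $t\in T$, enumerate $A_t$ without repetitions as $\{a_{t,\alpha}:\alpha<\lambda\}$. The letters $r,s$ range over finite subsets of $\lambda$. We build sets $X_{t,s}$ such that:
\begin{enumerate}
\item[(a)] $X_{t,s}\in[A_t]^{<\sigma}$;
\item[(b)] if $r\subseteq s$, then $X_{t,r}\subseteq X_{t,s}$;
\item[(c)] if $\alpha\in s$ and $a_{\emp,\alpha}\in A_t$, then $a_{\emp,\alpha}\in X_{t,s}$.
\end{enumerate}

\fbox{Construction} We use induction on $\ell(t)$ and, for fixed $t$, on the size of $s$. Say that $s$ is \emph{kept at $t$} if $t$ has the form $u\concat i$ and $X_{u,s}\subseteq A_t$. In that case let $X_{t,s}=X_{u,s}$. Otherwise say that $s$ is \emph{injured at $t$}, and let
\begin{equation}\label{rebuild}\tag{$*$}
\begin{split}
X_{t,s}={}&\{a_{t,\alpha}:\alpha\in s\}\ \cup\ \bigl(\{a_{\emp,\alpha}:\alpha\in s\}\cap A_t\bigr)\\
&\cup\ \bigcup_{r\subsetneq s}\Bigl(X_{t,r}\cup\bigcup_{\alpha\in s}F_{t,\alpha}(X_{t,r})\Bigr).
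\end{split}
\end{equation}
In particular, every $s$ is injured at $\emp$.

If $s$ is injured at $t$, then \eqref{rebuild} is a finite union of members of $[A_t]^{<\sigma}$, and (a)--(c) are immediate. Suppose $s$ is kept at $t=u\concat i$. Then (a) and (c) are inherited from $u$, since $X_{u,s}\subseteq A_t\subseteq A_u$. For $r\subseteq s$ we have $X_{u,r}\subseteq X_{u,s}\subseteq A_t$, so $r$ is kept at $t$ as well, and (b) is inherited too. We have also shown:
\begin{enumerate}
\item[(d)] if $r\subseteq s$ and $r$ is injured at $t$, then $s$ is injured at $t$.
\end{enumerate}

\fbox{Enough} For $u\in T$, let $f_s(u)$ be the least $i<\rho_{\ell(u)}$ such that $X_{u,s}\subseteq A_{u\concat i}$. It exists because $\rho_{\ell(u)}$ is regular and $X_{u,s}$ has size less than $\sigma\le\rho_{\ell(u)}$. There are at most $\lambda$ functions $f_s$. Apply Lemma \ref{branch} to them to obtain $g$.

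If $f_s(g\rest n)\le g(n)$, then $s$ is kept at $g\rest(n+1)$. So for every $s$ there is a largest $n$, call it $n(s)$, such that $s$ is injured at $g\rest n$. Let $X_s=X_{g\rest n(s),s}$. Then
\[
X_s=X_{g\rest n,s}\quad\text{for all } n\ge n(s).
\]
If $r\subseteq s$, then $n(r)\le n(s)$ by (d), and so $X_r\subseteq X_s$ by (b). Hence $\mathcal X=\{X_s:s\in[\lambda]^{<\omega}\}$ is directed. Let $A=\bigcup\mathcal X$. We verify the three conclusions.

(1) The sets $A_{g\rest n}$ decrease with $n$, and $X_s\subseteq A_{g\rest n}$ for $n\ge n(s)$. So $A\subseteq\bigcap_nA_{g\rest n}$. Conversely, an element of the intersection is $a_{\emp,\alpha}$ for some $\alpha<\lambda$, and it belongs to $X_{\{\alpha\}}$ by (c).

(2) By \eqref{rebuild}, $X_s$ contains the distinct elements $a_{g\rest n(s),\alpha}$ for $\alpha\in s$. As $s$ can be any finite set, $A$ is infinite. Moreover,
\[
\alpha\longmapsto\bigl(n(\{\alpha\}),\ a_{g\rest n(\{\alpha\}),\alpha}\bigr)
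\]
is an injection of $\lambda$ into $\omega\times A$. Since $A\subseteq A_{\emp}$, it has size exactly $\lambda$.

(3) Given $X_r$ and $\alpha$, choose $s\supsetneq r$ with $\alpha\in s$, and let $n=n(s)$. Then $n\ge n(r)$, so $X_{g\rest n,r}=X_r$. Since $s$ is injured at $g\rest n$, \eqref{rebuild} gives $F_{g\rest n,\alpha}(X_r)\subseteq X_s$.
\end{proof}

\subsection{Cut pairs and the main theorems}
Categoricity in $\lambda$ supplies the chains that Lemma \ref{injury} needs.

\begin{lem}\label{resolution}
Assume $\K$ is categorical in $\lambda$ and $\K_{\lambda^+}\ne\emptyset$. Let $N\in\K_\lambda$ and let $\rho\le\lambda$ be an infinite regular cardinal. There is an increasing chain $\langle N_i:i<\rho\rangle$ in $\K_\lambda$ with union $N$ such that $N_i\lta N$ for all $i<\rho$.
\end{lem}

\begin{proof}
By the L\"owenheim-Skolem-Tarski axiom and coherence, a model of size $\lambda^+$ contains a pair $M_0\lta M_1$ in $\K_\lambda$. By categoricity, every member of $\K_\lambda$ has a proper extension in $\K_\lambda$. So there is a strictly increasing continuous chain of length $\rho$ in $\K_\lambda$. Its union has size $\lambda$, hence is isomorphic to $N$. Take the image of the chain under an isomorphism.
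\end{proof}

\begin{thm}\label{cut}
Assume $\K$ is categorical in $\lambda$ and $\K_{\lambda^+}\ne\emptyset$. Assume also one of the following.
\begin{enumerate}
\item There is a $\lambda$-bounding sequence above $\LS(\K)$.
\item There is a $\lambda$-bounding sequence, and $\K$ is $\Ll_{\lambda^+,\omega}$-elementary.
\end{enumerate}
Then $\K$ has a cut pair in $\lambda$.
\end{thm}

\begin{proof}
Let $\langle\rho_n:n<\omega\rangle$ be the given sequence and let $T$ be its tree. Pick $N_{\emp}\in\K_\lambda$. Using Lemma \ref{resolution}, choose $N_t\in\K_\lambda$ by induction on $\ell(t)$, so that for every $t\in T$ the chain $\langle N_{t\concat i}:i<\rho_{\ell(t)}\rangle$ is increasing, has union $N_t$, and satisfies $N_{t\concat i}\lta N_t$. Let $A_t=|N_t|$.

In each case we choose $\sigma$ and the functions $F_{t,\alpha}$, take $g$ and $\mathcal X$ from Lemma \ref{injury}, and show that $A=\bigcup\mathcal X$ is the universe of some $M\lea N_{\emp}$.

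\underline{Case 1}: Let $\sigma=\LS(\K)^+$, so that $\sigma\le\rho_0$. Let $F_{t,\alpha}(X)$ be the universe of a $\lea$-submodel of $N_t$ which contains $X$ and has size at most $\LS(\K)$.

Let $\mathcal Y$ be the family of all $Y\lea N_{\emp}$ whose universe is contained in a member of $\mathcal X$. By Lemma \ref{injury}(3), every member of $\mathcal X$ is contained in a member of $\mathcal Y$. Since $\mathcal X$ is directed, $\mathcal Y$ is nonempty and directed, and its union has universe $A$. Fact \ref{directed} gives $M$.

\underline{Case 2}: Let $\sigma=\aleph_0$. List the formulas of the fragment, each with a distinguished variable, as $\langle\varphi_\alpha(x,\bar y_\alpha):\alpha<\lambda\rangle$. For finite $X\subseteq A_t$, let $F_{t,\alpha}(X)$ be a finite subset of $A_t$ which contains a solution of $\varphi_\alpha(x,\bar c)$ in $N_{\emp}$ for every tuple $\bar c$ from $X$ for which one exists. This is possible because there are finitely many such tuples and $N_t\lea N_{\emp}$.

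Every finite tuple from $A$ lies in a member of $\mathcal X$. So Lemma \ref{injury}(3) shows that $A$ satisfies the hypothesis of Fact \ref{tv}, which gives $M$.

In both cases $\|M\|=\lambda$ and $|M|=\bigcap_n|N_{g\rest n}|$ by Lemma \ref{injury}. By coherence, $M\lea N_{g\rest(n+1)}\lta N_{g\rest n}$ for all $n$. Therefore $(M,N_{\emp})$ is a cut pair.
\end{proof}

The theorems of the introduction now follow.

\begin{thm}\label{main}
Let $\K$ be an AEC and let $\lambda>\LS(\K)$. Assume one of the following.
\begin{enumerate}
\item $\cf(\lambda)=\aleph_0$.
\item There is $\kappa\ge\LS(\K)$ such that $\kappa^{\aleph_0}\le\lambda<\lambda^{\aleph_0}$ and $\lambda<\kappa^{+\omega_1}$.
\end{enumerate}
If $\K$ is categorical in $\lambda$ and $\lambda^+$, then $\K$ has a model in $\lambda^{++}$.
\end{thm}

\begin{proof}
By Lemma \ref{sequences}(2) or (3), there is a $\lambda$-bounding sequence above $\LS(\K)$. Theorem \ref{cut}(1) gives a cut pair in $\lambda$, and Lemma \ref{existence}(2) gives the model.
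\end{proof}

\begin{cor}\label{interval}
Let $\K$ be an AEC and let $\mu\ge\LS(\K)$. If $\K$ is categorical in every cardinal of $[\mu,\mu^{+\omega+1}]$, then $\K$ has a model in $\mu^{+\omega+2}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main}(1) to $\lambda=\mu^{+\omega}$.
\end{proof}

\begin{thm}\label{main-logic}
Let $\lambda$ be infinite and let $\psi$ be a sentence of $\Ll_{\lambda^+,\omega}$ in a vocabulary of size at most $\lambda$. Assume one of the following.
\begin{enumerate}
\item $\lambda<\bb$.
\item $\cf(\lambda)=\aleph_0$.
\item There is an infinite $\kappa$ such that $\kappa^{\aleph_0}\le\lambda<\lambda^{\aleph_0}$ and $\lambda<\kappa^{+\omega_1}$.
\end{enumerate}
If $\psi$ is categorical in $\lambda$ and $\lambda^+$, then $\psi$ has a model in $\lambda^{++}$.
\end{thm}

\begin{proof}
The case $\lambda=\aleph_0$ falls under (1). So in every case Lemma \ref{sequences} gives a $\lambda$-bounding sequence. Apply Theorem \ref{cut}(2) and Lemma \ref{existence}(2) to an $\Ll_{\lambda^+,\omega}$-elementary AEC whose members are the models of $\psi$.
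\end{proof}

\begin{cor}
Assume $\bb=2^{\aleph_0}$, as is the case under Martin's Axiom. Let $\psi$ be a sentence of $\Ll_{\omega_1,\omega}$ in a countable vocabulary which is categorical in $\lambda$ and $\lambda^+$, where $\lambda$ is infinite. If $\lambda<2^{\aleph_0}$, or if $\lambda<\aleph_{\omega_1}$ and $\lambda<\lambda^{\aleph_0}$, then $\psi$ has a model in $\lambda^{++}$.
\end{cor}

\begin{proof}
If $\lambda<2^{\aleph_0}$, use Theorem \ref{main-logic}(1). Otherwise use Theorem \ref{main-logic}(3) with $\kappa=\aleph_0$.
\end{proof}

\subsection{Further results}
Theorem \ref{cut} does not use categoricity in $\lambda^+$. It therefore gives a dichotomy for classes which are only assumed to be categorical in $\lambda$.

\begin{cor}
Under the hypotheses of Theorem \ref{cut}, either $\Ii(\K,\lambda^+)=2^{\lambda^+}$ or some model of size $\lambda^+$ has a proper extension.
\end{cor}

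\begin{proof}
Combine Theorem \ref{cut} with Lemma \ref{existence}(1).
\end{proof}

The stability theorems of \cite{mvy} assume a model in $\lambda^{++}$. Recall that $\K$ is \emph{stable in $\lambda$} if there are at most $\lambda$ Galois types over each member of $\K_\lambda$. A non-algebraic type over $M\in\K_\lambda$ is \emph{$\lambda^+$-minimal} if it has at most $\lambda^+$ non-algebraic extensions to each extension of $M$ in $\K_\lambda$.

\begin{fact}[{\cite[4.7, 4.14]{mvy}}]\label{mvy}
Suppose $2^\lambda<2^{\lambda^+}$, $\K$ is categorical in $\lambda$ and $\lambda^+$, and $\K_{\lambda^{++}}\ne\emptyset$. Then $\K$ is stable in $\lambda$ under either of the following conditions.
\begin{enumerate}
\item $\lambda^+<2^\lambda$, and at most $\lambda^+$ non-algebraic types over the model of size $\lambda$ fail to be $\lambda^+$-minimal.
\item $2^{\lambda^+}<2^{\lambda^{++}}$, and there are fewer than $2^{\lambda^+}$ types over the model of size $\lambda^+$.
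\end{enumerate}
\end{fact}

\begin{cor}
If $\lambda$ is as in Theorem \ref{main}, then Fact \ref{mvy} holds without the assumption $\K_{\lambda^{++}}\ne\emptyset$. \qed
\end{cor}

In particular, at these cardinals both sides of the equivalence between stability and existence in \cite[4.9]{mvy} are true, and its hypothesis on continuity of splitting is not needed.

\begin{remark}\label{sharp}
The conclusion of Theorem \ref{main} cannot be improved to $\lambda^{+++}$ in ZFC. Shelah \cite[\S 6]{sh88} constructs an AEC with countable L\"owenheim-Skolem-Tarski number which has no model larger than $2^{\aleph_0}$, and which under Martin's Axiom is categorical in every infinite cardinal below $2^{\aleph_0}$. If Martin's Axiom holds and $2^{\aleph_0}=\aleph_{\omega+2}$, this class is categorical throughout $[\aleph_0,\aleph_{\omega+1}]$ and has no model in $\aleph_{\omega+3}$.
\end{remark}

\begin{remark}\label{limit}
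There is no $\lambda$-bounding sequence when $\lambda=\lambda^{\aleph_0}$. In that case $\prod_n\rho_n$ itself has size at most $\lambda$, and none of its members is a $\le^*$-upper bound for it. So under the GCH our method does not reach successor cardinals $\lambda$.
\end{remark}

\begin{question}\
\begin{itemize}
\item Does Problem \ref{problem} have a positive answer for every $\lambda>\LS(\K)$?
\item Does ZFC prove that every sentence of $\Ll_{\omega_1,\omega}$ which is categorical in $\aleph_2$ and $\aleph_3$ has a model in $\aleph_4$? By Theorem \ref{main-logic}, a counterexample requires $\bb\le\aleph_2$.
\end{itemize}
\end{question}

\end{document}
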